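\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\title{\bf A Short Proof of the Log-Harnack Inequality for Gruschin Type Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By freezing the path of the first component and applying one lemma on additive noise twice, we give a short proof of the log-Harnack inequalities of Wang and Xu for Gruschin type semigroups. The only change of measure used has deterministically bounded energy. The argument also sharpens, and in some cases corrects, the constants.
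\end{abstract}

\section{Introduction}

The log-Harnack inequality of \cite{RW,W10} is a limiting form of the dimension-free Harnack inequality of \cite{W97}. It bounds the relative entropy between two transition probabilities of a Markov semigroup. A basic degenerate test case is the Gruschin operator
\[
L=\tfrac12\big(\Delta_{x^{(1)}}+|x^{(1)}|^{2l}\Delta_{x^{(2)}}\big)\quad\text{on }\R^m\times\R^d,\qquad l>0,
\]
whose diffusion coefficient vanishes at $x^{(1)}=0$ and is not Lipschitz when $l<1$. A derivative formula for $l\ge1$ appears in \cite{W14}. Wang and Xu \cite{WX} obtained the log-Harnack inequality for every $l>0$, and for the general class of equations recalled below. Our aim is a simpler proof of their theorems.

The proof in \cite{WX} rests on coupling by change of measure \cite{ATW}. Each component receives its own discontinuous drift, which runs until a random coupling time. The second drift is unbounded, so its Girsanov density is shown to be a martingale by truncation under a regular conditional probability. The entropy of the product of the two densities is then estimated. Their second theorem requires a further coupling and a further identification of laws. Deng and Zhang \cite{DZ} follow the same scheme for subordinate Brownian noise, and we know of no other proof.

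Here we never couple the full system. Freezing the first component, and restarting the second at time $T$, leaves two problems of the same kind: non-random coefficients, additive noise and non-random starting points. One lemma solves both. Coupling times, truncation and the product density all disappear.

The setting is that of \cite{WX}. Let $B^{(1)},B^{(2)}$ be independent Brownian motions in $\R^m$ and $\R^d$, and consider
\begin{equation}\label{EX}
\begin{cases}
\dd X^{(1)}_t=b^{(1)}(t,X^{(1)}_t)\,\dd t+\sigma^{(1)}(t)\,\dd B^{(1)}_t,\\
\dd X^{(2)}_t=b^{(2)}(t,X^{(1)}_t,X^{(2)}_t)\,\dd t+\sigma^{(2)}(t,X^{(1)}_t)\,\dd B^{(2)}_t.
\end{cases}
\end{equation}
The coefficients are measurable and continuous in space, and the $\sigma^{(i)}$ are square matrices. As is implicit in \cite{WX} when \eqref{EX} is solved, the suprema of $|b^{(i)}|$ and $\|\sigma^{(i)}\|^2$ over any ball are locally integrable in time. The following are assumed for all $t\ge0$ and $x,y\in\R^{m+d}$.
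\begin{enumerate}
\item[\bf(A1)] $\sigma^{(1)}(t)\sigma^{(1)}(t)^*\ge\lambda_t^2I$, with $\lambda>0$ decreasing.
\item[\bf(A2)] $\langle b^{(1)}(t,x^{(1)})-b^{(1)}(t,y^{(1)}),x^{(1)}-y^{(1)}\rangle\le K_t|x^{(1)}-y^{(1)}|^2$, with $K$ real and increasing.
\item[\bf(A3)] With $\Theta$ real and increasing, $h\ge1$ increasing, and $\varphi_t(r)\ge0$ increasing in $t$ and $r$ with $\varphi_t(0)=0$,
\begin{align*}
&\langle b^{(2)}(t,x)-b^{(2)}(t,y),x^{(2)}-y^{(2)}\rangle+\tfrac12\|\sigma^{(2)}(t,x^{(1)})-\sigma^{(2)}(t,y^{(1)})\|_{HS}^2\\
&\qquad\le\Theta_t|x^{(2)}-y^{(2)}|^2+\varphi_t(|x^{(1)}-y^{(1)}|^2)\,h(|x^{(1)}|\vee|y^{(1)}|).
\end{align*}
\end{enumerate}
Write $X_t(x)$ for the solution started at $x$, and $P_tf(x)=\E f(X_t(x))$. From now on fix $T>0$ and $x,y\in\R^{m+d}$, and put
\[
\delta=|x^{(1)}-y^{(1)}|,\qquad Y_t=X^{(1)}_t(y^{(1)}),\qquad H(w)=\sup_{t\in[0,T]}h(|w_t|+\delta),
\]
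where $w$ is a path in $\W:=C([0,\infty);\R^m)$. We set $\|\sigma^{-1}\|=\infty$ for a singular matrix $\sigma$, and read quotients such as $K/(1-\e^{-2KT})$ by continuity at $K=0$. The main theorem is the following.

\begin{thm}\label{T1}
Assume {\bf(A1)}--{\bf(A3)} and
\[
\psi_T:=\sup_{t\in[T,2T]}\E\big\{\|\sigma^{(2)}(t,Y_t)^{-1}\|^2H(Y)\big\}<\infty.
\]
Then every bounded measurable $f>0$ satisfies
\begin{align*}
P_{2T}\log f(y)\le{}&\log P_{2T}f(x)+\frac{K_T\delta^2}{\lambda_T^2(1-\e^{-2K_TT})}\\
&+\frac{\Theta_{2T}\e^{2\Theta_TT}\psi_T}{1-\e^{-2\Theta_{2T}T}}
\Big\{|x^{(2)}-y^{(2)}|^2+\frac{1-\e^{-2\Theta_TT}}{\Theta_T}\varphi_T(\delta^2)\Big\}.
\end{align*}
\end{thm}

In \cite[Theorem 1.1]{WX} the last term has an additional factor $\e^{2\Theta_{2T}T}$. (We quote the arXiv version throughout.) So Theorem \ref{T1} contains that statement when $\Theta_{2T}\ge0$, and improves it when $\Theta_{2T}>0$. When $\Theta_{2T}<0$ the inequality with the additional factor is false in general; see Remark \ref{R}.

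For the Gruschin operator, $\psi_T$ is finite only if $l<m/2$. The second theorem of \cite{WX} allows more degeneracy when
\begin{equation}\label{LIN}
b^{(2)}(t,x)=Ax^{(2)}+\tilde b^{(2)}(t,x^{(1)})
\end{equation}
for a constant matrix $A$. For $w\in\W$ let
\[
Q_T(w)=\int_T^{2T}\e^{A(T-t)}\sigma^{(2)}(t,w_t)\sigma^{(2)}(t,w_t)^*\e^{A^*(T-t)}\,\dd t.
\]

\begin{thm}\label{T2}
Assume {\bf(A1)}--{\bf(A3)}, \eqref{LIN} and $\Phi_T:=\E\{\|Q_T(Y)^{-1}\|H(Y)\}<\infty$. Then every bounded measurable $f>0$ satisfies
\begin{align*}
P_{2T}\log f(y)\le{}&\log P_{2T}f(x)+\frac{K_T\delta^2}{\lambda_T^2(1-\e^{-2K_TT})}\\
&+\frac{\e^{2\Theta_TT}\Phi_T}{2}
\Big\{|x^{(2)}-y^{(2)}|^2+\frac{1-\e^{-2\Theta_TT}}{\Theta_T}\varphi_T(\delta^2)\Big\}.
\end{align*}
\end{thm}

To compare with \cite[Theorem 1.2]{WX}, let $\theta_T=\sup_{t\in[0,T]}\|\e^{-At}\|$. Since $\|Q^{-1}\|\le\|Q^{-1}\|^2\|Q\|$, we have
\[
\Phi_T\le\theta_T^2\Psi_T,\qquad
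\Psi_T:=\E\Big\{\|Q_T(Y)^{-1}\|^2H(Y)\int_T^{2T}\|\sigma^{(2)}(t,Y_t)\|^2\,\dd t\Big\}.
\]
Their hypothesis $\Psi_T<\infty$ therefore implies ours, and we recover their bound with $\theta_T^2$ in place of $\theta_T$. The bound with the first power can fail (Remark \ref{R}).

\begin{cor}[Gruschin semigroup]\label{C}
Let $P_t$ be generated by $L$, with $l>0$. There is a constant $c=c(m,d,l)$ such that, for all $T,x,y$ and all bounded measurable $f>0$,
\begin{align*}
P_{2T}\log f(y)\le{}&\log P_{2T}f(x)+\frac{\delta^2}{2T}\\
&+\frac c{T^{l+1}}\Big\{|x^{(2)}-y^{(2)}|^2+T\big(T+|x^{(1)}|^2+|y^{(1)}|^2\big)^{(l-1)^+}\delta^{2(l\wedge1)}\Big\}.
\end{align*}
\end{cor}

Section 2 proves Theorem \ref{T1}. Section 3 obtains Theorem \ref{T2} and Corollary \ref{C} from the same proposition, with no new coupling.

\section{Proof of Theorem \ref{T1}}

Call a function \emph{admissible} if it is bounded, measurable and has positive infimum. It suffices to treat admissible $f$: apply the result to $f+\varepsilon$ and let $\varepsilon\downarrow0$. The proof has two steps.
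\begin{enumerate}
\item[(1)] We prove a log-Harnack inequality for path functionals of an equation with additive noise.
\item[(2)] We apply it to the first component on $[0,T]$, and to the second on $[T,2T]$ with the first frozen. The Markov property and Jensen's inequality join the two.
\end{enumerate}

Several ingredients are borrowed. The division of time into $[0,T]$ and $[T,2T]$ and the moment bound \eqref{GR} come from \cite{WX}. A linear feedback whose gain blows up at the terminal time is used in \cite{W11}, and weighting the drift by the strength of the noise is used in \cite{DZ}. The Jensen argument in Lemma \ref{L} is the easy half of the Bou\'e--Dupuis formula \cite{BD}; see also \cite{Le}. Composing a coupling with a regularity estimate, as in \eqref{COMP}, is in the spirit of \cite{AC}. What is new is the reduction of the whole theorem to this one lemma.

\subsection{Equations with additive noise}

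Let $W$ be a Brownian motion in $\R^n$, and consider
\begin{equation}\label{ADD}
\dd\xi_t=b(t,\xi_t)\,\dd t+\sigma(t)\,\dd W_t,
\end{equation}
where $b,\sigma$ have the continuity and integrability stated after \eqref{EX}, and
\[
\langle b(t,z)-b(t,z'),z-z'\rangle\le k_t|z-z'|^2
\]
for a locally integrable function $k_t$. Such an equation has a unique global strong solution $\xi(a)$ from each point $a$, also when $b$ is random and progressively measurable \cite[Theorem 3.1.1]{PR}. For non-random coefficients, as in the next lemma, the solution is unique in law by the Yamada--Watanabe theorem.

\begin{lem}\label{L}
Suppose that on $[0,T]$ we have $k_t\le k$ and $\sigma(t)\sigma(t)^*\ge\rho(t)I$, with $k\in\R$ and $\rho\ge0$ measurable. Put
\[
\gamma(t)=\e^{-2kt}\rho(t),\qquad\Gamma(t)=\int_t^T\gamma(s)\,\dd s,
\]
and assume $\Gamma(0)>0$. For $a,a'\in\R^n$ there is a continuous adapted process $Z$, vanishing on $[T,\infty)$, such that
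\begin{equation}\label{Z}
|Z_t|\le\e^{kt}\,\frac{\Gamma(t)}{\Gamma(0)}\,|a-a'|,\qquad t\in[0,T],
\end{equation}
and, for every admissible $F$ on $C([0,\infty);\R^n)$,
\begin{equation}\label{PATH}
\E\log F(\xi(a')+Z)\le\log\E F(\xi(a))+\frac{|a-a'|^2}{2\Gamma(0)}.
\end{equation}
In particular, for every admissible $g$ on $\R^n$,
\begin{equation}\label{END}
\E\log g(\xi_T(a'))\le\log\E g(\xi_T(a))+\frac{|a-a'|^2}{2\Gamma(0)}.
\end{equation}
\end{lem}

\begin{proof}
Write $\xi=\xi(a')$, and let $t_0\le T$ be the first zero of the non-random function $\Gamma$. On $[0,t_0)$ solve the ordinary differential equation
\[
\dot Z_t=b(t,\xi_t+Z_t)-b(t,\xi_t)-\frac{\gamma(t)}{\Gamma(t)}Z_t,\qquad Z_0=a-a'.
\]
Then $\frac{\dd}{\dd t}|Z|^2\le2(k-\gamma/\Gamma)|Z|^2$. As $\dot\Gamma=-\gamma$, this says that $\e^{-2kt}\Gamma(t)^{-2}|Z_t|^2$ is non-increasing, which is \eqref{Z}. Hence $Z$ extends continuously by $0$ to $[t_0,\infty)$.

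Let $u_t=-\frac{\gamma(t)}{\Gamma(t)}\sigma(t)^{-1}Z_t$ if $t<t_0$ and $\rho(t)>0$, and $u_t=0$ otherwise. From \eqref{Z} and $\|\sigma^{-1}\|^2\le1/\rho$ we get $|u_t|^2\le\gamma(t)|a-a'|^2/\Gamma(0)^2$, so
\begin{equation}\label{EN}
\int_0^T|u_t|^2\,\dd t\le\frac{|a-a'|^2}{\Gamma(0)}.
\end{equation}
By Novikov's criterion, $R=\exp\big[-\int_0^T\langle u_t,\dd W_t\rangle-\frac12\int_0^T|u_t|^2\dd t\big]$ is a probability density. The process $\xi+Z$ starts at $a$ and solves \eqref{ADD} with $\dd W_t+u_t\,\dd t$ in place of $\dd W_t$. By Girsanov's theorem, its law under $R\,\PP$ is the law of $\xi(a)$ under $\PP$. Jensen's inequality now gives
\[
\E\log F(\xi+Z)-\frac12\E\int_0^T|u_t|^2\dd t=\E\log\{RF(\xi+Z)\}\le\log\E\{RF(\xi+Z)\}=\log\E F(\xi(a)).
\]
With \eqref{EN} this proves \eqref{PATH}. Since $Z_T=0$, \eqref{END} is a special case.
\end{proof}

\subsection{Freezing the first component}

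For a non-random path $w\in\W$, let $P^w_{s,t}$ be the transition operators of
\begin{equation}\label{FR}
\dd\xi_t=b^{(2)}(t,w_t,\xi_t)\,\dd t+\sigma^{(2)}(t,w_t)\,\dd B^{(2)}_t.
\end{equation}
By {\bf(A3)} with $x^{(1)}=y^{(1)}=w_t$, this equation is of the form \eqref{ADD} with $k_t=\Theta_t$. Its solution has a version jointly measurable in $w$, because it is obtained pathwise from $w$ and $\int_0^\cdot\sigma^{(2)}(t,w_t)\dd B^{(2)}_t$, and this integral is continuous in probability in $w$. Put $f_w=f(w_{2T},\cdot)$ and
\[
F(w)=P^w_{0,2T}f_w(x^{(2)}),\qquad G(w)=P^w_{0,2T}\log f_w(y^{(2)}).
\]
Then $F$ is admissible. Since $X^{(1)}$ is independent of $B^{(2)}$,
\begin{equation}\label{FUB}
P_{2T}f(x)=\E F\big(X^{(1)}(x^{(1)})\big),\qquad P_{2T}\log f(y)=\E G(Y).
\end{equation}
Finally, let
\[
D(w)=\e^{2\Theta_TT}\Big\{|x^{(2)}-y^{(2)}|^2+\frac{1-\e^{-2\Theta_TT}}{\Theta_T}\varphi_T(\delta^2)H(w)\Big\}.
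\]

\begin{prp}\label{P}
Assume {\bf(A1)}--{\bf(A3)}. Let $\Lambda:\W\to[0,\infty]$ be measurable with $\Lambda(Y)<\infty$ a.s. Suppose that whenever $\Lambda(w)<\infty$,
\begin{equation}\label{V}
P^w_{T,2T}\log g(z')\le\log P^w_{T,2T}g(z)+\tfrac12\Lambda(w)|z-z'|^2
\end{equation}
for all $z,z'\in\R^d$ and all admissible $g$. Then
\[
P_{2T}\log f(y)\le\log P_{2T}f(x)+\frac{K_T\delta^2}{\lambda_T^2(1-\e^{-2K_TT})}+\frac12\E\{\Lambda(Y)D(Y)\}.
\]
\end{prp}

\begin{proof}
Take $v,w\in\W$ with $|v-w|\le\delta$ on $[0,T]$, $v=w$ on $[T,\infty)$, and $\Lambda(w)<\infty$. Let $\xi^v$ and $\xi^w$ solve \eqref{FR} along $v$ and $w$, from $x^{(2)}$ and $y^{(2)}$ respectively, with the same $B^{(2)}$. By It\^o's formula and {\bf(A3)}, on $[0,T]$,
\[
\dd\big(\e^{-2\Theta_Tt}|\xi^v_t-\xi^w_t|^2\big)\le2\e^{-2\Theta_Tt}\varphi_T(\delta^2)H(w)\,\dd t+\dd M_t
\]
for a local martingale $M$ with $M_0=0$. The inequality bounds $M$ from below, so $\E M_T\le0$ and
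\begin{equation}\label{GR}
\E|\xi^v_T-\xi^w_T|^2\le D(w).
\end{equation}
Since $v=w$ after time $T$, we have $P^w_{T,2T}f_w=P^v_{T,2T}f_v$. The Markov property, \eqref{V}, \eqref{GR} and Jensen's inequality give
\begin{equation}\label{COMP}
\begin{split}
G(w)=\E\big(P^w_{T,2T}\log f_w\big)(\xi^w_T)
&\le\E\log\big(P^v_{T,2T}f_v\big)(\xi^v_T)+\tfrac12\Lambda(w)D(w)\\
&\le\log F(v)+\tfrac12\Lambda(w)D(w).
\end{split}
\end{equation}

Now apply Lemma \ref{L} to the first equation of \eqref{EX}, with $k=K_T$, $\rho=\lambda_T^2$, $a=x^{(1)}$ and $a'=y^{(1)}$. Here $\e^{kt}\Gamma(t)$ is a positive multiple of the decreasing function $\sinh(k(T-t))/k$, so $|Z|\le\delta$ by \eqref{Z}. Thus \eqref{COMP} holds almost surely for $w=Y$ and $v=Y+Z$. Taking expectations and using \eqref{PATH},
\[
\E G(Y)\le\log\E F\big(X^{(1)}(x^{(1)})\big)+\frac{\delta^2}{2\Gamma(0)}+\frac12\E\{\Lambda(Y)D(Y)\}.
\]
Since $2\Gamma(0)=\lambda_T^2(1-\e^{-2K_TT})/K_T$, the claim follows from \eqref{FUB}.
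\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply \eqref{END} to \eqref{FR} with the time origin moved to $T$, taking $k=\Theta_{2T}$ and $\rho$ the least eigenvalue of $\sigma^{(2)}\sigma^{(2)*}$ along $w$. This gives \eqref{V} with
\begin{equation}\label{LAM}
\Lambda(w)=\Big(\int_T^{2T}\e^{-2\Theta_{2T}(t-T)}\|\sigma^{(2)}(t,w_t)^{-1}\|^{-2}\,\dd t\Big)^{-1}.
\end{equation}
Let $\alpha=\int_0^T\e^{-2\Theta_{2T}t}\dd t=(1-\e^{-2\Theta_{2T}T})/(2\Theta_{2T})$. By the Cauchy--Schwarz inequality,
\[
\Lambda(w)\le\frac1{\alpha^2}\int_T^{2T}\e^{-2\Theta_{2T}(t-T)}\|\sigma^{(2)}(t,w_t)^{-1}\|^2\,\dd t.
\]
As $H\ge1$, it follows that $\E\Lambda(Y)\le\E\{\Lambda(Y)H(Y)\}\le\psi_T/\alpha<\infty$. Inserting these bounds in Proposition \ref{P} proves the theorem.
\end{proof}

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $w$ such that $Q=Q_T(w)$ is invertible. Under \eqref{LIN}, variation of constants shows that $P^w_{T,2T}(z,\cdot)$ is the law of $q+\e^{AT}(z+Q^{1/2}W_1)$, where the vector $q$ does not depend on $z$. Apply \eqref{END} on the interval $[0,1]$ to the function $g(q+\e^{AT}\,\cdot)$, with $b=0$, $k=0$, $\sigma=Q^{1/2}$ and $\rho=\|Q^{-1}\|^{-1}$. This gives \eqref{V} with $\Lambda(w)=\|Q_T(w)^{-1}\|$. Since $H\ge1$, Proposition \ref{P} yields the theorem.
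\end{proof}

The choice \eqref{LAM} requires neither a linear drift nor a moment of $\|\sigma^{(2)}(t,Y_t)^{-1}\|$. It already covers the Gruschin semigroup for every $l$, so the next proof does not use Theorem \ref{T2}.

\begin{proof}[Proof of Corollary \ref{C}]
Let $p=(l-1)^+$, and let $c$ denote constants depending only on $m,d,l$. For the fixed $T$, conditions {\bf(A1)}--{\bf(A3)} hold with $\lambda=1$, $K=\Theta=0$, $\varphi(r)=cT^pr^{l\wedge1}$ and $h(r)=(1+r^2/T)^p$. Here $Y=y^{(1)}+B^{(1)}$, and \eqref{LAM} reads $\Lambda(Y)=(\int_T^{2T}|Y_t|^{2l}\dd t)^{-1}$. We first show that
\begin{equation}\label{NEG}
\sup_{z\in\R^m}\E\Big(\int_0^1|z+B^{(1)}_t|^{2l}\,\dd t\Big)^{-1}<\infty.
\end{equation}
Choose an integer $n>2l$ and set $\beta=2l/n<1$. Cut $[0,1]$ into $n$ equal parts. The arithmetic--geometric mean inequality, followed by Jensen's inequality, gives
\[
\Big(\int_0^1|z+B^{(1)}_t|^{2l}\,\dd t\Big)^{-1}\le\int_0^1\prod_{j=0}^{n-1}\big|z+B^{(1)}_{(s+j)/n}\big|^{-\beta}\,\dd s.
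\]
Because $\beta<m$, we have $\sup_{z'}\E|z'+B^{(1)}_t|^{-\beta}\le ct^{-\beta/2}$. By successive conditioning, the product has expectation at most $cs^{-\beta/2}$. This is integrable, and \eqref{NEG} follows.

By \eqref{NEG}, scaling and the Markov property, $\E\{\Lambda(Y)\mid Y_t,\,t\le T\}\le cT^{-l-1}$. The variable $H(Y)$ depends only on $(Y_t)_{t\le T}$, and Doob's inequality gives $T^p\,\E H(Y)\le c(T+|x^{(1)}|^2+|y^{(1)}|^2)^p$. Therefore
\[
\E\{\Lambda(Y)D(Y)\}\le\frac c{T^{l+1}}\Big\{|x^{(2)}-y^{(2)}|^2+T\big(T+|x^{(1)}|^2+|y^{(1)}|^2\big)^p\delta^{2(l\wedge1)}\Big\},
\]
and Proposition \ref{P} completes the proof.
\end{proof}

\begin{rem}\label{R}
The following examples account for the differences from the constants printed in \cite{WX}. By the Donsker--Varadhan formula, $\sup_f\{P_{2T}\log f(y)-\log P_{2T}f(x)\}$ is the relative entropy of $P_{2T}(y,\cdot)$ with respect to $P_{2T}(x,\cdot)$.

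(a) Take $m=d=1$, $b^{(1)}=0$, $b^{(2)}(t,x)=-x^{(2)}$ and $\sigma^{(1)}=\sigma^{(2)}=1$, with $\Theta=-1$, $\varphi=0$ and $h=1$. For $x=(0,0)$ and $y=(0,1)$ the two laws are Gaussian, with relative entropy $(\e^{4T}-1)^{-1}$. Here $\psi_T=1$, $\theta_T=\e^T$ and $\Psi_T=4T(\e^{2T}-1)^{-2}$. The bounds in Theorems 1.1 and 1.2 of \cite{WX} are
\[
\frac1{\e^{6T}-\e^{4T}}\qquad\text{and}\qquad\frac{2T\e^{-T}}{(\e^{2T}-1)^2},
\]
and both are smaller than the entropy for large $T$. Theorems \ref{T1} and \ref{T2} above both give $(\e^{4T}-\e^{2T})^{-1}$, which is asymptotically exact.

(b) For $l\le1$, Corollary \ref{C} is \cite[Corollary 1.3]{WX}. For $l>1$, that statement multiplies both terms in braces by $|x^{(1)}|^{2(l-1)}+|y^{(1)}|^{2(l-1)}+T^{l-1}$, whereas we weight only the second term, as \cite{DZ} does for $l<m/2$. Our form implies theirs whenever this weight is at least $1$. Theirs fails for small $T$. Indeed, let $x=0$, $y^{(1)}=0$ and $|y^{(2)}|^2=T^{l+1}$. By scaling, the relative entropy is positive and independent of $T$, while their bound is $cT^{l-1}$, which tends to $0$ with $T$.
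\end{rem}

\end{document}
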